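\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ra}{\rightarrow}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\lev{\mathrm{lev}}

\title[Linear tame combings]{A short construction of linear tame combings for $F$ and $BS(1,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cleary, Hermiller, Stein and Taback
that Thompson's group $F$ and the Baumslag-Solitar groups $BS(1,p)$ have
1-combings with linear radial tameness functions. The proof takes place in the
Cayley complexes of the standard presentations and improves the original
constants. For $F$ we use forest diagrams and the spanning tree of Guba and
Sapir, and the analysis of the edges outside the tree has just two cases.
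No formula for word length or description of geodesics is needed for either
group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The goal of this paper is to give a short and elementary proof that Thompson's
group $F$ and the solvable Baumslag-Solitar groups have linearly tame
1-combings.

Tame 1-combings are due to Mihalik and Tschantz \cite{MT}. Hermiller and Meier
\cite{HM} measured them by radial tameness functions, related these functions
to Cannon's almost convexity \cite{Cannon}, and proved that if one finite
presentation of a group admits a 1-combing with a linear radial tameness
function, then so does every other. Cleary, Hermiller, Stein and Taback
\cite{CHST} then constructed 1-combings for the standard presentations of $F$
and of $BS(1,p)$, $p\ge3$, with the respective radial tameness functions
\begin{equation}\label{eq:old}
4q+45 \qquad\text{and}\qquad 4(h+2)q+(4h+9)(h+4),
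\quad h=\lfloor p/2\rfloor .
\end{equation}
On their standard generators, $F$ and the groups $BS(1,p)$ with $p\ge7$ fail
even to be minimally almost convex, by Belk and Bux \cite{BelkBux} and by
Elder and Hermiller \cite{EH}. So linear tameness for all finite presentations
does not force minimal almost convexity for a given generating set.

In Theorems \ref{thm:F} and \ref{thm:BS} we obtain, for the same presentations,
the smaller functions
\[
4q+29 \qquad\text{and}\qquad (p+2)\Big(q+\frac{p+3}{2}\Big)+1 .
\]

We keep the general plan used for $F$ in \cite{CHST}: comb a spanning tree, and
then comb each remaining edge across a 2-cell, by induction. Brittenham and
Hermiller developed this plan into the theory of stackable groups
\cite{BH1,BH2}; their linear filling bound for $F$ builds on the construction
of \cite{CHST}. That construction starts from nested traversal normal forms,
and requires a long classification of edges, several families of partial
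orders on binary trees, and an exact formula for word length. We start instead
from the normal forms of Guba and Sapir \cite{GS}, and use the 2-cells by which
Corwin, Golan, Hermiller, Johnson and \v{S}uni\'c \cite{CGHJS} proved that $F$
is autostackable. The well-founded order in \cite{CGHJS} comes from a study of
derivations in the Guba-Sapir rewriting system. Our contribution is to describe
this tree and these cells directly in the forest diagrams of Belk and Brown
\cite{BB}. There the order can be read off the diagram, and tameness follows
because the diagram never widens as an edge is pushed toward the tree. For
$BS(1,p)$, the tree and the cells are the natural ones, as in
\cite[Section 4.1]{BH1}, and a count of digits replaces the analysis of
geodesics in \cite{CHST}. Everything that we need about these trees and cells
is proved below. The only facts quoted about $F$ are the basic rules for forest
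diagrams.

Section \ref{sec:combings} contains the definitions and a criterion for linear
tameness. Section \ref{sec:F} reviews forest diagrams. In Section
\ref{sec:construct} we choose the tree and the 2-cells for $F$, and in Section
\ref{sec:tame} we deduce Theorem \ref{thm:F}. Section \ref{sec:BS} applies the
same criterion to $BS(1,p)$.

\section{Combings for groups}
\label{sec:combings}

\subsection{Levels and tame combings}

Let $G=\langle A\mid R\rangle$ be a finite presentation, with Cayley complex
$X$, identity vertex $\epsilon$ and word length $l_A$. The {\em level}
$\lev(x)$ of a vertex is its word length. The level of a point in an open edge
or open 2-cell is the mean word length of the vertices around that cell, plus
$\frac14$ for an edge and plus $\frac14+\frac1\kappa$ for a 2-cell. Here
$\kappa$ is one more than four times the product of the lengths of the
relators.

\begin{definition}[\cite{HM,CHST}]
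A {\em 1-combing} of $X$ is a continuous map $\Psi:X^1\times[0,1]\ra X$ with
$\Psi(x,0)=\epsilon$ and $\Psi(x,1)=x$ for all $x$, and with
$\Psi(X^0\times[0,1])\subseteq X^1$. It has {\em radial tameness function}
$\rho$ if, for all $x\in X^1$, all $s<t$ and all rational $q\ge0$,
\[
\lev(\Psi(x,t))\le q \quad\Longrightarrow\quad \lev(\Psi(x,s))\le\rho(q).
\]
\end{definition}

Any function larger than $\rho$ is then also a radial tameness function
for $\Psi$.

\subsection{A criterion for linear tameness}

Given a spanning tree of $X^1$, call its edges {\em good} and all other edges
{\em bad}. The next theorem is a form of the inductive construction in
\cite{CHST,BH2}.

\begin{theorem}\label{thm:criterion}
Suppose that the relators have length at most $L$, where $L\ge2$, and that
$W:G\ra\N$ satisfies $W\le l_A\le\lambda W$. Fix a spanning tree of $X^1$. For
each bad edge $e$, let $\sigma(e)$ be a 2-cell whose boundary circuit consists
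of $e$ and a path $\gamma(e)$. Assume that:
\begin{enumerate}
\item $W$ is nondecreasing along each geodesic of the tree starting at
$\epsilon$;
\item the maximum of $W$ over the vertices of $\sigma(e)$ is attained at an
endpoint of $e$;
\item there is no infinite sequence of bad edges $e_1,e_2,\dots$ with each
$e_{i+1}$ on $\gamma(e_i)$.
\end{enumerate}
Then $X$ has a 1-combing with radial tameness function
$\rho(q)=\lambda(q+L/2)+1$.
\end{theorem}

\begin{proof}
Extend $W$ to $X$ by giving each open cell the maximum of $W$ over its
vertices. Two vertices of a cell are at distance at most $L/2$, so
\begin{equation}\label{eq:level}
W(x)-L/2\ \le\ \lev(x)\ \le\ \lambda W(x)+1\qquad(x\in X).
\end{equation}
We construct a 1-combing along whose paths $W$ is nondecreasing. Comb the
points of the tree along its geodesics, at constant speed. These paths have the
required property by (1).

By (3) we may treat the bad edges by well-founded induction. So let $e$ be bad,
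with $\Psi$ already defined over $\gamma(e)$. Identify $e$ with $[0,1]$ and put
$\tau(u)=1-u(1-u)$. The region $\tau(u)\le t\le1$ of $e\times[0,1]$ is a closed
disk. Take a characteristic map $\chi$ for $\sigma(e)$ defined on this disk,
such that $\chi(u,1)=u$ and the lower arc runs along $\gamma(e)$. Set
\[
\Psi(u,t)=
\begin{cases}
\Psi\big(\chi(u,\tau(u)),\,t/\tau(u)\big) & \text{if } t\le\tau(u),\\
\chi(u,t) & \text{if } t\ge\tau(u).
\end{cases}
\]
This is continuous, and it agrees with the paths already chosen for the
endpoints of $e$, where $\tau=1$. The path to an interior point of $e$ follows
an earlier combing path to a point of $\gamma(e)$ and then crosses the open
cell $\sigma(e)$. The value of $W$ on that open cell is at least its value at
any point of $\gamma(e)$, and by (2) equals its value on the open edge $e$.
Hence $W$ is nondecreasing along the new paths. The resulting map $\Psi$ is
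continuous over each closed edge, and so is a 1-combing.

Finally, if $s<t$ and $\lev(\Psi(x,t))\le q$, then \eqref{eq:level} gives
$W(\Psi(x,s))\le W(\Psi(x,t))\le q+L/2$, and then
$\lev(\Psi(x,s))\le\rho(q)$.
\end{proof}

\section{Thompson's group $F$ and forest diagrams}
\label{sec:F}

In this section and the next two, $X$ is the Cayley complex of
\begin{equation}\label{eq:F}
F=\langle x_0,x_1\mid
[x_0x_1^{-1},x_0^{-1}x_1x_0],\ [x_0x_1^{-1},x_0^{-2}x_1x_0^2]\rangle .
\end{equation}

A {\em forest} is a bi-infinite row of finite rooted binary trees, with a
{\em pointer} at one of them. All but finitely many of the trees are
{\em trivial}, that is, consist of a single leaf. A {\em caret} is a non-leaf
vertex together with the edges to its two children. A {\em forest diagram}
consists of a top forest and a bottom forest whose leaves are identified by an
order-preserving bijection. A top caret and a bottom caret whose children are
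the same two leaves form an {\em opposing pair}. To {\em cancel} the pair is to
replace it by a single leaf. A diagram with no opposing pair is {\em reduced}.

We use the following facts from \cite[Sections 3.2 and 3.3]{BB}. Each forest
diagram represents an element of $F$, cancellation does not change the element,
and each element has a unique reduced diagram. A diagram whose two forests
coincide, pointers included, represents $\epsilon$. Right multiplication by a
generator acts on the bottom forest of any diagram, reduced or not, as follows.
\begin{itemize}
\item $x_0$ moves the pointer one tree to the left, and $x_0^{-1}$ moves it one
tree to the right.
\item $x_1^{-1}$ {\em merges} the pointed tree with its right neighbor by
adding a root caret, and leaves the pointer at the new tree.
\item $x_1$ {\em splits} the pointed tree by removing its root caret, and
leaves the pointer at the left subtree. If the pointed tree is trivial, one
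first inserts an opposing pair at its leaf.
\end{itemize}
(The rules are stated in \cite{BB} for left multiplication and the top forest.
Inversion, which exchanges the two forests, puts them in this form.)

The {\em support} of a diagram is the smallest interval of leaves containing
the leaves of all nontrivial trees and all pointed trees. Its {\em width} is
one less than the number of leaves in the support. Let $W(g)$ be the width of
the reduced diagram of $g$. Cancellation does not increase width, so every
diagram for $g$ has width at least $W(g)$. Estimates like the following are
well known \cite{BCS,BB}.

\begin{lemma}\label{lem:width}
For all $g\in F$ we have $W(g)\le l_A(g)\le4W(g)$.
\end{lemma}

\begin{proof}
We have $W(\epsilon)=0$, and each rule above adds at most one leaf to the
support. This gives the first inequality.

For the second, let $n=W(g)$, and suppose that the $n+1$ leaves in the support
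of the reduced diagram of $g$ belong to $k$ bottom trees. These trees have
$n+1-k$ carets. Move the pointer to the first of them, in at most $k-1$ steps.
Then repeatedly split the pointed tree if it is nontrivial, and move right if
it is trivial. After $n+1-k$ splits and $n$ moves to the right, the bottom
forest is trivial and its pointer is at the last of the $n+1$ leaves. We have
used at most $2n$ generators. The same procedure, on the same $n+1$ leaves,
leads to the same result from the diagram for $\epsilon$ made of two copies of
the top forest of $g$. Hence $l_A(g)\le4n$.
\end{proof}

A {\em move} on a diagram is the splitting of a nontrivial bottom tree or the
merging of two adjacent bottom trees. The tree or pair of trees is the
{\em block} of the move. To perform a move in $X$, bring the bottom pointer to
the first tree of the block along $x_0$-edges, and then cross one $x_1$-edge.
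The relators say that nearby moves commute.

\begin{lemma}\label{lem:square}
Suppose that two moves on a diagram have disjoint blocks, with at most one
bottom tree between them. Then there is a 2-cell of $X$ whose four $x_1$-edges
perform each of the moves before and after the other. Each vertex of this cell
has a diagram obtained by performing neither, one or both of the moves, without
cancellation, and placing the bottom pointer in or between the two blocks.
\end{lemma}

\begin{proof}
After performing those of the two moves which are merges, and replacing them by
their inverses, we may assume that both moves are splits. Put the pointer at
the left tree. The other tree is $d$ places to its right, where $d\in\{1,2\}$.
The words
\[
(x_0^{-d}x_1x_0^{d})\,x_1 \qquad\text{and}\qquad
x_1\,(x_0^{-d-1}x_1x_0^{d+1})
\]
perform the splits in the two possible orders, and pass only through vertices
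of the stated form. With $u=x_0^{-d}x_1x_0^d$ and $v=x_0x_1^{-1}$, the first
word followed by the inverse of the second is $uv^{-1}u^{-1}v$, a cyclic
permutation of the relator $[v,u]$.
\end{proof}

We say that the two moves {\em span} this 2-cell.

\section{Building the combing of $F$}
\label{sec:construct}

\subsection{The good edges}

The {\em shape} of $g\in F$ is its reduced diagram with the bottom pointer
erased. The elements of a given shape form a coset $g\langle x_0\rangle$, and so
are the vertices of a line of $x_0$-edges. The support of a shape is defined as
before, using only the top pointer.

\begin{definition}
A caret $c$ of a shape $D$ is {\em free} in either of the following situations.
\begin{enumerate}
\item It is the root caret of a bottom tree. To {\em delete} $c$ is then to
split that tree.
\item It is a top caret whose children are leaves, both of which are trivial
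trees of the bottom forest. To {\em delete} $c$ is then to merge these two
trees and cancel the new caret against $c$.
\end{enumerate}
The {\em block} of $c$ is the block of this move, and the result is written
$D-c$.
\end{definition}

The diagram $D-c$ is again reduced: a split creates no opposing pair, and the
new leaf in (2) is a trivial bottom tree, so it lies in no opposing pair.
A merge on a reduced diagram either deletes a free top caret, or yields a
reduced diagram in which the new bottom caret is free. Therefore every
$x_1$-edge, read from the endpoint with more carets, is the deletion of a free
caret $c$ from a shape $D$. The pair $(D,c)$ is determined by the edge, and we
denote the edge by $e(D,c)$.

Distinct free carets have disjoint blocks, so they are ordered from left to
right. A shape $D$ with at least one caret has a free caret, of type (1) if it
has a bottom caret and of type (2) otherwise. Let $b(D)$ be the rightmost free
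caret. Declare the {\em good} edges to be all $x_0$-edges and all edges
$e(D,b(D))$.

\begin{lemma}\label{lem:tree}
The good edges form a spanning tree of $X^1$, and $W$ is nondecreasing along
its geodesics from $\epsilon$.
\end{lemma}

\begin{proof}
There is just one shape without carets, and its line contains $\epsilon$. The
line of any other shape is joined by exactly one good edge to the lines of
shapes with fewer carets. Adding the lines in order of their number of carets,
we obtain a spanning tree.

Consider the first step toward $\epsilon$ from a vertex $g\ne\epsilon$ of shape
$D$. If $D$ has no carets, this step moves the bottom pointer toward the top
pointer. Otherwise it either moves the bottom pointer toward the first tree of
the block of $b(D)$, or deletes $b(D)$. None of these steps enlarges the
support.
\end{proof}

\subsection{Ordering the bad edges}

Let $e=e(D,c)$ be a bad edge, so that $c$ lies to the left of $b=b(D)$.

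\begin{definition}
The {\em complexity} of $e$ is the quadruple $(n,r,s,k)$ of nonnegative
integers defined as follows.
\begin{itemize}
\item $n$ is the number of top carets of $D$.
\item If $b$ is a bottom caret, then $r$ is the number of leaves of the support
of $D$ lying in or to the left of the block of $b$, and $s$ is the number of
leaves in that block. If $b$ is a top caret, then $r=s=0$.
\item $k$, the {\em gap}, is the number of bottom trees strictly between the
blocks of $c$ and $b$.
\end{itemize}
\end{definition}

We order complexities lexicographically. This is a well-ordering.

\subsection{Assigning 2-cells to the bad edges}

With the same notation, use Lemma \ref{lem:square} to define $\sigma(e)$:
\begin{itemize}
\item if $k\le1$, it is spanned by the deletion of $c$ and the deletion of $b$;
\item if $k\ge2$, it is spanned by the deletion of $c$ and the merging of the
two bottom trees $U,V$ immediately to the right of the block of $c$.
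\end{itemize}
Let $\gamma(e)$ be the rest of the boundary circuit. Figure \ref{fig:cells}
shows the two cases.

\begin{figure}[ht]
\[
\begin{array}{ccc}
(PQ)\,U\,(ST) & \stackrel{e}{\longrightarrow} & P\,Q\,U\,(ST)\\[3pt]
\big\downarrow & & \big\downarrow\\[3pt]
(PQ)\,U\,S\,T & \longrightarrow & P\,Q\,U\,S\,T
\end{array}
\]
\medskip
\[
\begin{array}{ccc}
(PQ)\,U\,V\cdots(ST) & \stackrel{e}{\longrightarrow} & P\,Q\,U\,V\cdots(ST)\\[3pt]
\big\downarrow & & \big\downarrow\\[3pt]
(PQ)\,(UV)\cdots(ST) & \longrightarrow & P\,Q\,(UV)\cdots(ST)
\end{array}
\]
\caption{Part of the bottom forest around $\sigma(e)$, for $k=1$ (above) and
$k\ge2$ (below), with the $x_0$-edges contracted. Parentheses denote merged
trees. Here $c$ and $b$ are the root carets of $(PQ)$ and $(ST)$.}
\label{fig:cells}
\end{figure}

\begin{theorem}\label{thm:cells}
Let $e$ be a bad edge. The maximum of $W$ over the vertices of $\sigma(e)$ is
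attained at an endpoint of $e$, and every bad edge on $\gamma(e)$ has smaller
complexity than $e$.
\end{theorem}

\begin{proof}
Write $e=e(D,c)$ and $b=b(D)$, and let $g$ be the endpoint of $e$ of shape $D$.
The support of $D$ contains the blocks of $c$ and $b$, and hence everything
between them. In particular it is also the support of the reduced diagram of
$g$. By Lemma \ref{lem:square}, every vertex of $\sigma(e)$ has a possibly
unreduced diagram with the top forest of $D$ and with support contained in that
of $D$. So $W\le W(g)$ at all of these vertices, which is the first assertion.

For the second we examine the three $x_1$-edges on $\gamma(e)$. We use the
following observation.
\begin{itemize}
\item[$(*)$] After a move whose block lies to the left of the block of $b$, and
the cancellation it may cause, $b$ is still the rightmost free caret.
\end{itemize}
Indeed, the move and the cancellation take place on the leaves of that block.
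They do not affect the bottom trees further right, nor which pairs of leaves
further right are the children of a top caret.

\smallskip
\noindent{\it Case 1: $k\le1$.} The three edges are $e(D,b)$, $e(D-c,b)$ and
$e(D-b,c)$. The first is good by definition, and the second is good by $(*)$.
Suppose that the third is bad. If $b$ is a top caret, then $n$ decreases. If
$b$ is a bottom caret, then $n$ is unchanged, and we consider $b'=b(D-b)$. When
$b'$ is a top caret, $r$ drops to $0$. When $b'$ is a bottom caret, recall that
all bottom trees of $D$ to the right of $b$ are trivial. So either the block of
$b'$ is the right subtree of $b$, in which case $r$ does not increase and $s$
decreases, or it lies further left, in which case $r$ decreases.

\smallskip
\noindent{\it Case 2: $k\ge2$.} By $(*)$, the caret $b$ is the rightmost free
caret in all four shapes around $\sigma(e)$. Thus $s$ is unchanged, and by the
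first paragraph neither $n$ nor $r$ increases. The edge which deletes $c$ after
$U$ and $V$ have been merged has gap $k-1$. The two edges which merge $U$ and
$V$ have gap $k-2$, whether the merge creates a bottom caret or deletes a top
caret. So all three edges have smaller complexity.
\end{proof}

\section{Linear tameness for $F$}
\label{sec:tame}

\begin{theorem}\label{thm:F}
The Cayley complex of the presentation \eqref{eq:F} of Thompson's group $F$ has
a 1-combing with radial tameness function $\rho(q)=4q+29$.
\end{theorem}

\begin{proof}
The relators have lengths $10$ and $14$, so we may take $L=14$ in Theorem
\ref{thm:criterion}, and by Lemma \ref{lem:width} we may take $\lambda=4$.
Hypothesis (1) is Lemma \ref{lem:tree}. Hypotheses (2) and (3) follow from
Theorem \ref{thm:cells}, since complexities are well-ordered. We obtain
$\rho(q)=4(q+7)+1$.
\end{proof}

\section{Linear tameness for $BS(1,p)$}
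\label{sec:BS}

\begin{theorem}\label{thm:BS}
For every $p\ge2$, the Cayley complex of
$BS(1,p)=\langle a,t\mid tat^{-1}=a^p\rangle$ has a 1-combing with radial
tameness function $\rho(q)=(p+2)\big(q+\frac{p+3}{2}\big)+1$.
\end{theorem}

Since $p\le2h+1$, this function is at most $(2h+3)(q+h+2)+1$, which is smaller
than the second function in \eqref{eq:old}.

For $m,s\ge0$ and $j\in\Z$, write $(m,j,s)$ for the word $t^{-m}a^jt^s$. In the
group we have
\begin{equation}\label{eq:mult}
\begin{aligned}
(m,j,s)\,a^{\pm1}&=(m,j\pm p^s,s), &\qquad (m,j,s)\,t&=(m,j,s+1),\\
(m,j,0)\,t^{-1}&=(m+1,pj,0), & (m,j,s+1)\,t^{-1}&=(m,j,s),
\end{aligned}
\end{equation}
so every element is represented by a triple. When $m,s>0$ we may replace
$(m,pj,s)$ by $(m-1,j,s-1)$, and a triple admitting no such replacement is a
{\em normal form}. Normal forms are unique: under the action on the real line
given by $a(y)=y+1$ and $t(y)=py$, the element $(m,j,s)$ acts by
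$y\mapsto p^{s-m}y+jp^{-m}$, so of two distinct triples for one element, the
one with larger $m$ admits a replacement.

Let $d(j)$ be the least integer $d\ge0$ with $|j|<p^d$. Define the {\em size}
of $(m,j,s)$ to be $\max\{m+s,\,d(j)\}$, and let $W(g)$ be the size of the
normal form of $g$. Replacements do not increase size, so every triple for $g$
has size at least $W(g)$.

\begin{lemma}\label{lem:size}
For all $g\in BS(1,p)$ we have $W(g)\le l_A(g)\le(p+2)W(g)$.
\end{lemma}

\begin{proof}
Each rule in \eqref{eq:mult} raises the size by at most one; for the first
rule, note that a triple of size $n$ has $|j\pm p^s|<2p^n\le p^{n+1}$. This
gives the first inequality. If $j\ne0$ and $d=d(j)$, write
$j=i_0+i_1p+\dots+i_{d-1}p^{d-1}$ with all $|i_l|\le p-1$. Then
$a^j=a^{i_0}ta^{i_1}\cdots ta^{i_{d-1}}t^{-(d-1)}$, a word of length at most
$(p+1)d$. So if $g$ has normal form $(m,j,s)$, then
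$l_A(g)\le m+s+(p+1)d(j)\le(p+2)W(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BS}]
Every prefix of a normal form is a normal form of no greater size. Hence the
normal forms trace out a spanning tree satisfying hypothesis (1) of Theorem
\ref{thm:criterion}. By \eqref{eq:mult}, the bad edges are of two kinds.

\smallskip
\noindent{\it Case 1: $e$ is an $a$-edge between normal forms $(m,j,s)$ and
$(m,j+p^s,s)$, with $s>0$.} Let $\sigma(e)$ be the cell for which $\gamma(e)$
is labeled $t^{-1}a^pt$. Its other vertices are $(m,j+ip^{s-1},s-1)$ for
$0\le i\le p$. Since $|j+ip^{s-1}|\le\max\{|j|,|j+p^s|\}$, hypothesis (2)
holds. The two $t$-edges of $\gamma(e)$ are the last edges of normal forms, so
they are good. Any bad edge on $\gamma(e)$ is therefore again of this kind,
with smaller $s$.

\smallskip
\noindent{\it Case 2: $e$ is a $t$-edge from $(m,pj,0)$ to $(m-1,j,0)$, with
$m>0$ and $j\ne0$.} Let $\delta=\pm1$ be the sign of $j$, and let $\sigma(e)$
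be the cell for which $\gamma(e)$ is labeled $a^{-\delta p}ta^{\delta}$. Its
vertices have the form $(m,i,0)$ or $(m-1,i,0)$ with $|i|\le p|j|$, so
hypothesis (2) holds and all of its $a$-edges are good. The $t$-edge of
$\gamma(e)$ runs from $(m,p(j-\delta),0)$ to $(m-1,j-\delta,0)$. It is good if
$j=\delta$, and otherwise is again of this kind, with smaller $|j|$.

\smallskip
Hypothesis (3) follows from the descent of $s$ in Case 1 and of $|j|$ in
Case 2. By Lemma \ref{lem:size}, Theorem \ref{thm:criterion} applies with
$\lambda=p+2$ and $L=p+3$.
\end{proof}

\end{document}
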